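# A short proof of the spectral decomposition of Kleinian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bunke–Olbrich spectral decomposition for locally homogeneous vector bundles over convex cocompact locally symmetric spaces of rank one. A transfer operator on the boundary gives both the meromorphic continuation of the Eisenstein series and the finiteness of the point spectrum. Inner products of wave packets are computed by moving the packets to infinity. The proof is uniform in the group, so it also covers the quotients of the Cayley plane that were previously excluded.

## 1. Introduction

Let $Y=\Gamma\backslash X$ be a noncompact convex cocompact quotient of a rank one symmetric space. Its spectral theory was developed by Patterson [Pa] for surfaces, and by Lax–Phillips [LP], Perry [Pe] and Mazzeo–Melrose [MM] for functions on real hyperbolic manifolds. Mazzeo–Phillips [MP] treated differential forms, and Epstein–Melrose–Mendoza [EMM] the complex hyperbolic case.

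The theorem for arbitrary locally homogeneous bundles is due to Bunke and Olbrich [BO1, Theorems 8.12 and 9.6]. Their revised paper [BO2] contains the simplest proof in this generality that I know. Both papers exclude the Cayley plane when the shifted critical exponent $\delta_\Gamma$ is nonnegative. Later work such as [DH] inherits this restriction.

**What is new.** We prove both theorems of [BO1] in full, without that restriction. There are four simplifications.

1. Bunke and Olbrich continue the Eisenstein series using Knapp–Stein operators, the scattering matrix, and an embedding of $X$ into a larger symmetric space. They also need either a case-by-case study of Plancherel densities [BO1] or tensoring with finite-dimensional representations [BO2]. Finiteness for invariant distributions on the limit set takes further arguments. Here continuation and finiteness both come from one Fredholm operator (§4).
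2. The inner product formula is reduced directly to the case $\Gamma=\{1\}$. No Green's formula or Maass–Selberg relation is needed (§5).
3. Regularity of the Eisenstein series on the unitary axis becomes a consequence of Bessel's inequality (§5).
4. One compact commutator gives both the temperedness of the continuous spectrum and the infinite multiplicity of the discrete series (§7).

The extension map and the use of distributions on the limit set come from [BO1], as does the use of Bernstein's approach [Be] to completeness. Section 4 uses the classical Lasota–Yorke type estimate for transfer operators; compare [Ru]. Related dynamical methods, in microlocal form, appear in [GHW, GLW]. Moving packets to infinity is the wave operator idea of scattering theory. Step 3 of Lemma 8 simplifies an argument of [BS, BO1].

No result of [BO1, BO2] is used. The further refinements in [BO2], namely twists by representations of $\Gamma$ and a finer splitting of the residual part, are not treated here.

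## 2. Statement and standard facts

### Geometry

Let $G=KAN$ be a connected linear semisimple Lie group of real rank one. Put $M=Z_K(A)$ and $P=MAN$. Let $\bar N$ be the opposite of $N$, and let $w\in K$ represent the nontrivial Weyl element.

Write $a_t=\exp(tH_0)$, where the short positive root is $1$ on $H_0$, and regard the half sum of positive roots $\rho$ as a number. Define $\kappa(g)\in K$, $H(g)\in\mathbb R$ and $r(g)\ge0$ by
$$g\in\kappa(g)a_{H(g)}N,\qquad g\in Ka_{r(g)}K.$$
In the coordinates $k_1a_tk_2$, Haar measure has density comparable to $e^{2\rho t}$ for $t\ge1$.

Let $X=G/K$, $o=eK$ and $\partial X=G/P=K/M$. The group $G$ acts smoothly on the closed ball $\bar X=X\cup\partial X$ in the projective model. Functions on $\bar X$ are regarded as functions on $G$ through $g\mapsto go$. A dot denotes the left action of $G$ or $U(\mathfrak g)$ on functions.

Let $\Gamma\subset G$ be discrete and torsion-free. Assume that $\partial X=\Omega\sqcup\Lambda$, where $\Omega\neq\emptyset$ is open and invariant, and that $\Gamma$ acts freely, properly and cocompactly on $X\cup\Omega$. Put
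$$Y=\Gamma\backslash X,\qquad B=\Gamma\backslash\Omega,\qquad \Sigma h=\sum_{\gamma\in\Gamma}\gamma\cdot h .$$

Call a subset of $G$ *small* if its image lies in a compact subset of $X\cup\Omega$. A small set meets only finitely many of its $\Gamma$-translates. So restriction from $L^2(\Gamma\backslash G)$ to $L^2$ of a small set is bounded.

A *cutoff* is a function $0\le\chi\in C_c^\infty(X\cup\Omega)$ with $\Sigma\chi=1$. Given $\xi\in\Omega$, there is a cutoff equal to $1$ on an open neighbourhood $O$ of $\xi$ in $\bar X$, and hence equal to $0$ on $\gamma O$ for $\gamma\ne1$. To obtain it, replace any cutoff $\chi$ by $\psi+(1-\Sigma\psi)\chi$, where $\psi$ is a bump function at $\xi$ whose support is disjoint from its translates.

### Eisenstein series

For $\sigma\in\hat M$ and $\lambda\in\mathbb C$, let $I_{\sigma,\lambda}$ be the space of smooth maps $v:G\to V_\sigma^*$ with
$$v(gma_tn)=e^{-(\lambda+\rho)t}\sigma^*(m)^{-1}v(g).$$
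The group acts by left translation $\pi_\lambda$. Restriction to $K$ identifies these spaces for all $\lambda$. For real $\mu$, let $\mathcal H_{\sigma,\mu}$ be the unitary completion of $I_{\sigma,i\mu}$.

The dual $I'_{\sigma,\lambda}$ is the space of distribution sections of a bundle $V(\sigma_\lambda)$ on $\partial X$. Put
$$D_{\sigma,\lambda}=\{\Psi\in I'_{\sigma,\lambda}:\ \Psi\text{ is }\Gamma\text{-invariant and }\operatorname{supp}\Psi\subset\Lambda\}.$$

Sections of $V(\sigma_\lambda)$ *over $B$* are the $\Gamma$-invariant sections over $\Omega$. For imaginary $\lambda$ they have the inner product $(\phi,\phi')_B=(\chi\phi,\phi')_{L^2(K)}$, which defines $L^2(B,\sigma_\lambda)$. Fix a positive smooth invariant density $\omega\,dk$ on $\Omega$. Multiplication by $\omega^{-\lambda/2\rho}$ identifies sections over $B$ for the parameters $0$ and $\lambda$. It is unitary for imaginary $\lambda$.

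Let $\delta_\Gamma\le\rho$ be the abscissa of convergence of $\sum_\gamma e^{-(\lambda+\rho)r(\gamma)}$. For $\operatorname{Re}\lambda>\delta_\Gamma$, define the push-down and its transpose by
$$\Pi_\lambda v=\sum_{\gamma\in\Gamma}\pi_\lambda(\gamma)v\big|_\Omega,\qquad (\operatorname{ext}_\lambda\phi)(v)=\phi(\chi\,\Pi_\lambda v).$$
Convergence is checked in §3 and smoothness in §4. For a distribution section $\phi$ over $B$, the distribution $\operatorname{ext}_\lambda\phi$ is $\Gamma$-invariant and restricts to $\phi$ on $\Omega$.

For $\Psi\in I'_{\sigma,\lambda}$ and $v\in I_{\sigma,\lambda}$, put
$$F_{\Psi,v}(g)=\Psi(\pi_\lambda(g)v).$$
The centre $\mathcal Z$ of $U(\mathfrak g)$ acts on this function by a character $\zeta_{\sigma,\lambda}$. The Casimir element $\mathcal C$ acts by $\lambda^2+z_\sigma$, with $z_\sigma\in\mathbb R$.

Let $\tau$ be a finite-dimensional unitary representation of $K$. The square integrable sections of the associated bundle on $Y$ form the space
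$$L^2(Y,\tau)=(L^2(\Gamma\backslash G)\otimes V_\tau)^K.$$
The elements of $(I_{\sigma,\lambda}\otimes V_\tau)^K$ are the maps $v_T(k)=\tau(k)T$, with $T\in\operatorname{Hom}_M(V_\sigma,V_\tau)$. The *Poisson transform* is $P^T_\lambda\Psi=F_{\Psi,v_T}$, and the *Eisenstein series* is $P_\lambda^T\operatorname{ext}_\lambda\phi$.

### Results

**Theorem 1.** *The family $\operatorname{ext}_\lambda$ continues meromorphically to $\mathbb C$. It has principal parts of finite rank and no poles on $i\mathbb R\setminus\{0\}$. All the spaces $D_{\sigma,\lambda}$ are finite-dimensional, and*
$$PS(\sigma)=\{\lambda:\operatorname{Re}\lambda>0,\ D_{\sigma,\lambda}\ne0\}$$
*is a finite subset of $(0,\infty)$.*

Let $L^2_d\subset L^2(\Gamma\backslash G)$ be the closed span of the irreducible subrepresentations, and let $L^2_c$ be its orthogonal complement. Write
$$L^2_d=L^2_{\rm cusp}\oplus L^2_{\rm scat}\oplus L^2_{\rm res}.$$
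The three summands collect the discrete series, the other tempered representations, and the nontempered representations. Write $L^2_*(\tau)=(L^2_*\otimes V_\tau)^K$.

In [BO1] the three discrete parts are defined by orthogonally splitting the filtration by leading exponents, according as these are negative, zero or positive. This gives the same subspaces. Indeed, the normalized exponents of an irreducible representation all have negative real part exactly for the discrete series, and all have nonpositive real part exactly for tempered representations [Kn, Ch. VIII].

Let $p_\sigma$ be the Plancherel density of $G$.

**Theorem 2.** *The decomposition*
$$L^2(Y,\tau)=L^2_c(\tau)\oplus L^2_{\rm cusp}(\tau)\oplus L^2_{\rm scat}(\tau)\oplus L^2_{\rm res}(\tau)$$
*has the following properties.*

**(a)** *The wave packet transform $\phi\otimes T\mapsto\int_0^\infty P^T_{i\mu}(\operatorname{ext}_{i\mu}\phi_\mu)\,p_\sigma(\mu)\,d\mu$ extends to a unitary map*
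$$\bigoplus_\sigma\int_{(0,\infty)}^\oplus L^2(B,\sigma_{i\mu})\otimes\operatorname{Hom}_M(V_\sigma,V_\tau)\,p_\sigma(\mu)\,d\mu\ \longrightarrow\ L^2_c(\tau).$$
*The algebra $\mathcal Z$ acts on the fibres by $\zeta_{\sigma,i\mu}$. Thus $L^2_c(\tau)$ is the absolutely continuous subspace, and there is no singular continuous spectrum.*

**(b)** *For each discrete series representation $V_\pi$ there is an infinite-dimensional space $V_{\pi,\Gamma}$ of $\Gamma$-invariant distribution vectors of $V_\pi$ such that, for all $\tau$,*
$$L^2_{\rm cusp}(\tau)\cong\bigoplus_\pi V_{\pi,\Gamma}\otimes\operatorname{Hom}_K(V_\pi,V_\tau).$$

**(c)** *The spaces $L^2_{\rm res}(\tau)$ and $L^2_{\rm scat}(\tau)$ are finite-dimensional. There are $\mathcal Z$-equivariant embeddings*
$$L^2_{\rm res}(\tau)\hookrightarrow\bigoplus_\sigma\bigoplus_{\lambda\in PS(\sigma)}D_{\sigma,\lambda}\otimes\operatorname{Hom}_M(V_\sigma,V_\tau),$$
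$$L^2_{\rm scat}(\tau)\hookrightarrow\bigoplus_\sigma D_{\sigma,0}\otimes\operatorname{Hom}_M(V_\sigma,V_\tau).$$

**(d)** *The point spectrum of $\mathcal Z$ is finite. Each eigencharacter is integral, or equals $\zeta_{\sigma,\lambda}$ with $\sigma\subset\tau|_M$, $\lambda\ge0$ and $D_{\sigma,\lambda}\ne0$.*

In [BO1] the wave packets are formed with $c_\sigma(i\mu)^{-1}d\mu$, where $c_\sigma$ is Harish-Chandra's $c$-function. Since $p_\sigma$ is a constant multiple of $|c_\sigma(i\mu)|^{-2}$, this is only a change of normalization.

### Results we quote

Besides elementary structure theory and functional analysis, we use four facts. The first three concern $G$ alone. The fourth holds for every discrete subgroup.

**(F1) Wave packets on $G$** [HC, Ar]. The density $p_\sigma$ is smooth and positive on $(0,\infty)$. For smooth families $\Psi_\mu\in I'_{\sigma,i\mu}$ and $v_\mu\in I_{\sigma,i\mu}$, with $\Psi$ compactly supported in $\mu>0$, put
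$$W(\Psi,v)=\int_0^\infty F_{\Psi_\mu,v_\mu}\,p_\sigma(\mu)\,d\mu .$$
Suppose that $\Psi$ is a smooth family of smooth sections. Then $W(\Psi,v)$ lies in Harish-Chandra's Schwartz space. For smooth $\Psi',v'$ with parameter $(\sigma',i\mu')$, $\mu'>0$,
$$\int_GW(\Psi,v)\,\overline{F_{\Psi',v'}}\,dg=\delta_{\sigma\sigma'}\,(\Psi_{\mu'},\Psi')\,(v_{\mu'},v').\tag{1}$$
Also, $\int_Ke^{-\rho H(g^{-1}k)}dk\le C(1+r(g))e^{-\rho r(g)}$.

**(F2) Classification** [Kn, Wa, CHH]. The irreducible tempered representations are those weakly contained in $L^2(G)$. They are the discrete series, the constituents of the $\mathcal H_{\sigma,0}$, and the $\mathcal H_{\sigma,\mu}$ with $\mu>0$. Discrete series have integral infinitesimal character, and only finitely many contain a given $K$-type.

For $\operatorname{Re}\lambda>0$, the representation $I_{\sigma,\lambda}$ has a unique irreducible quotient, and this quotient is nontempered. The space of smooth vectors of any nontempered irreducible unitary representation is such a quotient (Langlands, Casselman–Wallach).

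**(F3) Discrete series projections** [CCH]. Let $v$ be a unit vector in one $K$-isotypic component of a discrete series representation $\pi$. There is a projection $e\in C_r^*(G)$ that acts in $\pi$ as the orthogonal projection onto $\mathbb Cv$, and acts as zero in every other irreducible tempered representation. It is a multiple of the conjugate matrix coefficient of $v$.

**(F4) Gelfand–Kostyuchenko** [Be]. Let $\mathcal N=\int^\oplus\mathcal H_x\,d\nu(x)$ be a decomposition into irreducibles of a closed invariant subspace of $L^2(\Gamma\backslash G)$. Write $f_x$ for the components of the projection of $f$ to $\mathcal N$. For almost every $x$ there is a nonzero continuous $\Gamma$-invariant functional $\Psi_x$ on $\mathcal H_x^\infty$ with the following property. For each $f\in C_c^\infty(\Gamma\backslash G)$ and almost every $x$,
$$(f_x,v)=\int_{\Gamma\backslash G}f\,\overline{F_{\Psi_x,v}}\qquad\text{for all }v\in\mathcal H_x^\infty .$$

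## 3. The Poisson kernel off the diagonal

We start with a standard computation.

**Lemma 3.** *There are real analytic maps $\beta$ and $q$ from $\mathbb R\times(K\setminus M)$ to $\mathbb R$ and $K$, with $q(0,k)\in wM$, such that*
$$H(g^{-1}k)=t+\beta(e^{-t},k_1^{-1}k),\qquad \kappa(g^{-1}k)=k_2^{-1}q(e^{-t},k_1^{-1}k)$$
*whenever $g=k_1a_tk_2$ and $kM\ne k_1M$.*

*Proof.* We may take $k_1=k_2=1$. The Bruhat decomposition gives analytic coordinates $k=w\kappa(\bar n)m$ on $K\setminus M$, with $\bar n\in\bar N$ and $m\in M$. Write $\bar n=\exp(X_1+X_2)$ with $X_j\in\mathfrak g_{-j}$, and put $\bar n_y=\exp(yX_1+y^2X_2)$.

For $y=e^{-t}$ we have $\bar n_y=a_t\bar na_{-t}$. Hence
$$a_{-t}k=wa_t\kappa(\bar n)m\in w\,\bar n_y\,m\,a_{t-H(\bar n)}N.$$
Take $\beta=H(\bar n_y)-H(\bar n)$ and $q=w\kappa(\bar n_y)m$. ∎

Let $Z\subset\partial X$ and $Z'\subset\bar X$ be disjoint compact sets. If $go\in Z'$, $r(g)$ is large and $kM$ is near $Z$, then $k_1^{-1}k$ stays in a compact subset of $K\setminus M$. So the following hold uniformly for $go\in Z'$ and $kM$ near $Z$.

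* **(A)** $H(g^{-1}k)=r(g)+O(1)$. The derivative of $g^{-1}:\partial X\to\partial X$ at $kM$ is $O(e^{-r(g)})$, because $q(0,k)M$ is constant.
* **(B)** The function $e^{(\lambda+\rho)r(g)}(\pi_\lambda(g)v)(k)$ is bounded, as is each of its derivatives in $(\lambda,k)$, for $\lambda$ and $v$ in bounded sets.

Taking $Z'=\Gamma o\cup\Lambda$ in (A) shows that the series $\Pi_\lambda v$ converges locally uniformly on $\Omega$ for continuous $v$ and $\operatorname{Re}\lambda>\delta_\Gamma$.

## 4. The transfer operator

**Lemma 4.** *For each $\xi\in\Lambda$ there is $\gamma\in\Gamma$ such that, at $kM=\gamma\xi$,*
$$H(\gamma^{-1}k)>1\quad\text{and}\quad\|d\gamma^{-1}\|<\tfrac12.\tag{2}$$

*Proof.* Let $x_n\to\xi$ along the ray $[o,\xi)$. By cocompactness, after passing to a subsequence, there are $\gamma_n\in\Gamma$ with $\gamma_nx_n\to z\in X\cup\Omega$. No element occurs infinitely often among the $\gamma_n$, since $\Gamma\xi\subset\Lambda$. By properness we may therefore assume that $\gamma_no\to\xi_1\in\Lambda$ and $\gamma_n\xi\to\xi_2$.

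If $\xi_1=\xi_2$, the rays $[\gamma_no,\gamma_n\xi)$ would shrink to $\xi_1$. They contain $\gamma_nx_n$, so this would give $z\in\Lambda$. Thus $\xi_1\ne\xi_2$, and (A) gives (2) for $\gamma=\gamma_n$ with $n$ large. ∎

By compactness of $\Lambda$, choose a smooth partition of unity $1=\psi_0+\dots+\psi_n$ on $\partial X$ and elements $\gamma_1,\dots,\gamma_n\in\Gamma$ with two properties: $\operatorname{supp}\psi_0\subset\Omega$, and $\gamma_j$ satisfies (2) on $\gamma_j\operatorname{supp}\psi_j$ for $j\geq1$. Define
$$L_\lambda v=\sum_{j=1}^n\pi_\lambda(\gamma_j)(\psi_jv).$$
This is an entire family of bounded operators on the Banach space $C^l$ of $l$ times continuously differentiable sections. The point of the definition is that *every $\Gamma$-invariant functional takes the same value on $(1-L_\lambda)v$ and on $\psi_0v$.*

**Proposition 5.** *The family $\operatorname{ext}_\lambda$ continues meromorphically to $\mathbb C$ with principal parts of finite rank. Each $D_{\sigma,\lambda}$ is finite-dimensional. It vanishes outside a closed discrete set $\mathcal P_\sigma\subset\mathbb C$ on which $\operatorname{Re}\lambda$ is bounded above.*

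*Proof.* Fix a half-plane $\operatorname{Re}\lambda>-c$. Put
$$b(\lambda)=\sum_{j\geq1}\ \sup_{kM\in\gamma_j\operatorname{supp}\psi_j}e^{-(\operatorname{Re}\lambda+\rho)H(\gamma_j^{-1}k)}.$$
By (2), $b$ is bounded on the half-plane and tends to $0$ as $\operatorname{Re}\lambda\to\infty$. We have $\|L_\lambda v\|_\infty\le b(\lambda)\|v\|_\infty$.

Let $\nabla$ be the $K$-invariant connection. In $\nabla^lL_\lambda v$, separate the terms in which all $l$ derivatives fall on $v$. The chain rule and (2) give
$$\|\nabla^lL_\lambda v\|_\infty\le2^{-l}b(\lambda)\|\nabla^lv\|_\infty+C_{l,\lambda}\|v\|_{C^{l-1}}.$$
Choose $l_0\ge1$ with $2^{-l_0}b\le\frac12$ on the half-plane. For $l\ge l_0$ and $0\le s\le1$ we obtain
$$\|v\|_{C^l}\le2\|(1-sL_\lambda)v\|_{C^l}+C'_{l,\lambda}\|v\|_{C^{l-1}}.$$
The inclusion $C^l\subset C^{l-1}$ is compact, so $1-sL_\lambda$ has closed range and finite-dimensional kernel. By homotopy invariance of the index, $1-L_\lambda$ is Fredholm of index zero. When $b(\lambda)<1$ it is injective, hence invertible.

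By the analytic Fredholm theorem, $(1-L_\lambda)^{-1}$ is meromorphic on the half-plane, with principal parts of finite rank. The inverses for different $l\geq l_0$ agree on the dense subspace $C^\infty$, so they have the same poles. As $c\to\infty$, these poles form the set $\mathcal P_\sigma$.

For $\operatorname{Re}\lambda>\delta_\Gamma$, invariance gives $\Pi_\lambda(1-L_\lambda)=\Pi_\lambda\psi_0$. Thus
$$\Pi_\lambda=(\Pi_\lambda\psi_0)\,(1-L_\lambda)^{-1}.$$
The operator $\Pi_\lambda\psi_0$ is a locally finite sum, so it is an entire family of maps into $C^l$ sections over $B$. This continues $\Pi_\lambda$, and hence its transpose. Explicitly,
$$\boxed{(\operatorname{ext}_\lambda\phi)(v)=\phi\big(\psi_0\,(1-L_\lambda)^{-1}v\big).}$$
By analytic continuation, $\operatorname{ext}_\lambda\phi$ is still invariant and still restricts to $\phi$.

Finally, let $\Psi\in D_{\sigma,\lambda}$. Then
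$$\Psi((1-L_\lambda)v)=\Psi(\psi_0v)=0.$$
Any finite set of such distributions is continuous on some $C^l$ with $l\ge l_0$. On that space,
$$\dim\operatorname{coker}(1-L_\lambda)=\dim\ker(1-L_\lambda)\le\dim\ker(1-L_\lambda)|_{C^{l_0}}.$$
The last number therefore bounds $\dim D_{\sigma,\lambda}$. It is finite, and it is zero off $\mathcal P_\sigma$. ∎

## 5. Wave packets

### Pairings

Let $\mathcal S$ be the Fréchet space of smooth functions $h$ on $G$ with
$$\sup_G\,(1+r)^ne^{\rho r}|u\cdot h|<\infty\qquad(n\ge0,\ u\in U(\mathfrak g)).$$
It contains Harish-Chandra's Schwartz space and embeds continuously in $L^2(G)$. Left translations, $\mathcal C$, and multiplication by functions in $C^\infty(\bar X)$ act continuously on it.

Let $\theta_n$ be the left convolution of the indicator of $\{r\le n\}$ with a fixed bump function of integral one. Each left derivative of $\theta_n$ is bounded uniformly in $n$. Hence $\theta_nh\to h$ in $\mathcal S$.

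Let $F=F_{\Psi,v}$ have imaginary parameter $\lambda$. For $h\in C_c^\infty(G)$, the last estimate in (F1) gives
$$|(\pi_\lambda(h)v)(k)|\le\|v\|_\infty\int_G|h(g)|e^{-\rho H(g^{-1}k)}dg\le C\|v\|_\infty\sup_G(1+r)^3e^{\rho r}|h|.$$
Since $\pi_\lambda(u)\pi_\lambda(h)=\pi_\lambda(u\cdot h)$, the map $h\mapsto\pi_\lambda(h)v$ extends continuously to $\mathcal S\to I_{\sigma,\lambda}$. Therefore
$$(h,F)_G:=\overline{\Psi(\pi_\lambda(\bar h)v)}$$
is a continuous extension of $\int_Gh\bar F$ to $\mathcal S$. It is equicontinuous for $\Psi$ and $v$ in bounded sets. It is also weakly continuous in $\Psi$. So, with this pairing, (1) holds for every distribution $\Psi'$.

Call a function $f$ on $\Gamma\backslash G$ *rapidly decreasing* if $f=\Sigma h$ for some $h\in\mathcal S$ with small support. If $\Psi$ is $\Gamma$-invariant, put $(f,F)_\Gamma=(h,F)_G$. This is independent of $h$, because for any cutoff $\chi$,
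$$(\chi f,F)_G=\sum_\gamma\big(\chi\,(\gamma\cdot h),F\big)_G=\sum_\gamma\big((\gamma^{-1}\cdot\chi)\,h,F\big)_G=(h,F)_G.$$
The sums here are finite.

The operator $\mathcal C$ commutes with $\Sigma$ and is symmetric for both pairings. The functions $f_n=\Sigma(\theta_nh)$ lie in $C_c^\infty(\Gamma\backslash G)$ and satisfy
$$f_n\to f\ \text{ in }L^2(\Gamma\backslash G),\qquad\int_{\Gamma\backslash G}f_n\bar F\to(f,F)_\Gamma.\tag{3}$$

### Moving a packet to infinity

Put $m_s(\mu)=e^{-is\mu}$.

**Lemma 6.** *Let $\Psi_\mu\in I'_{\sigma,i\mu}$ be a smooth family in some $(C^l)'$, compactly supported in $\mu>0$. Suppose that all $\Psi_\mu$ are supported in a compact set $Z\subset\partial X$. Let $\psi\in C^\infty(\bar X)$ have support disjoint from $Z$, and let $v_\mu$ be a smooth family. Then $\psi\,W(m_s\Psi,v)$ lies in $\mathcal S$ for $s\ge0$, and tends to $0$ in $\mathcal S$ as $s\to\infty$.*

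*Proof.* By (B), on the support of $\psi$ we have
$$W(m_s\Psi,v)(g)=e^{-\rho r(g)}\int e^{-i\mu(r(g)+s)}A_g(\mu)\,d\mu,$$
where the $A_g$ form a bounded subset of $C_c^\infty(0,\infty)$. Integration by parts bounds this by $C_ne^{-\rho r(g)}(1+r(g)+s)^{-n}$ for every $n$.

A left derivative of $W$ replaces $\Psi_\mu$ by $u\cdot\Psi_\mu$, which is a family of the same kind. Left derivatives of $\psi$ are bounded. ∎

A *test family* is a smooth family $\phi_\mu$ of smooth sections of $V(\sigma_{i\mu})$ over $B$, whose support is compact in $\mu>0$ and avoids the poles of $\operatorname{ext}_{i\mu}$. Put
$$E(\phi,v)=W(\operatorname{ext}\phi,v).$$

**Proposition 7.** *The function $E(\phi,v)$ is rapidly decreasing. If $\Psi'\in I'_{\sigma',i\mu'}$ is any $\Gamma$-invariant distribution, with $\mu'>0$, then*
$$\big(E(\phi,v),F_{\Psi',v'}\big)_\Gamma=\delta_{\sigma\sigma'}\,(\phi_{\mu'},\Psi'|_\Omega)_B\,(v_{\mu'},v').\tag{4}$$

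*Proof.* By a partition of unity on $B$, we may assume that all $\phi_\mu$ are supported in $\Gamma Q$, where $Q\subset\Omega$ is compact and some cutoff $\chi$ equals $1$ near $Q$. Write
$$\operatorname{ext}\phi=\Phi^0+\Phi^1,\qquad\Phi^0=\chi\phi.$$
The family $\Phi^0$ is smooth and is supported in $Q$, away from $\operatorname{supp}(1-\chi)$. The family $\Phi^1$ is supported in the compact set $\Lambda\cup\bigcup_{\gamma\ne1}\gamma Q$, away from $\operatorname{supp}\chi$.

For $m\in C^\infty(0,\infty)$ we have
$$\chi E(m\phi,v)-W(m\Phi^0,v)=\chi\,W(m\Phi^1,v)-(1-\chi)\,W(m\Phi^0,v).\tag{5}$$
By Lemma 6 and (F1), $\chi E(m\phi,v)\in\mathcal S$. So $E(m\phi,v)=\Sigma(\chi E(m\phi,v))$ is rapidly decreasing.

Write $F=F_{\Psi',v'}$ and define
$$\Delta(m)=\big(E(m\phi,v),F\big)_\Gamma-\big(W(m\Phi^0,v),F\big)_G.$$
By (5) and Lemma 6, $\Delta(m_s)\to0$ as $s\to\infty$.

Next, $\mathcal CF=z'F$ with $z'$ real. On both packets, $\mathcal C$ acts by multiplying $m$ by $z_\sigma-\mu^2$. By symmetry of $\mathcal C$, the functional $\Delta$ vanishes on all smooth multiples of $z_\sigma-\mu^2-z'$. This function has at most one zero $\mu_0$ in $(0,\infty)$, and that zero is simple. If it has none, choose $\mu_0>0$ arbitrarily.

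In either case $m-m(\mu_0)$ is such a multiple, so $\Delta(m)=m(\mu_0)\Delta(1)$. Hence
$$|\Delta(1)|=|\Delta(m_s)|\to0.$$
Thus $\Delta(1)=0$, and (4) follows from (1). ∎

### Isometry

Apply (4) with $\Psi'=\operatorname{ext}\phi'_{\mu'}$ and $v'=v'_{\mu'}$, and integrate against $p_{\sigma'}(\mu')\,d\mu'$. The interchange of integrals is justified by (3) and equicontinuity. We obtain
$$\big(E(\phi,v),E(\phi',v')\big)_{L^2}=\delta_{\sigma\sigma'}\int_0^\infty(\phi_\mu,\phi'_\mu)_B\,(v_\mu,v'_\mu)\,p_\sigma(\mu)\,d\mu.$$
Right translation by $g$ replaces $v_\mu$ by $\pi_{i\mu}(g)v_\mu$. So $E$ extends to a $G$-equivariant isometry
$$E:\bigoplus_\sigma\int^\oplus_{(0,\infty)}L^2(B,\sigma_{i\mu})\,\hat\otimes\,\mathcal H_{\sigma,\mu}\ p_\sigma(\mu)\,d\mu\ \longrightarrow\ L^2(\Gamma\backslash G).\tag{6}$$
The Casimir operator has no eigenvectors in the domain of (6). Hence the range lies in $L^2_c$.

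### No poles on the unitary axis

Suppose that $\operatorname{ext}$ has a pole at $i\mu_0$, with $\mu_0>0$. Then $\operatorname{ext}\phi_\mu$ has a pole there for some family $\phi_\mu=\omega^{-i\mu/2\rho}\phi_0$ with $\phi_0$ smooth. Let $\Psi\ne0$ be its leading coefficient. Choose $v$ and $h\in C_c^\infty(G)$ with $\int_G hF_{\Psi,v}\ne0$. Then
$$a(\mu)=\int_Gh\,F_{\operatorname{ext}\phi_\mu,v}$$
has a pole at $\mu_0$.

For $m\in C_c^\infty(0,\infty)$ supported away from the poles, the isometry gives
$$\Big|\int m\,a\,p_\sigma\,d\mu\Big|=\Big|\int_{\Gamma\backslash G}(\Sigma h)\,E(m\phi,v)\Big|\le C\|m\|_{L^2(p_\sigma d\mu)}.$$
So $a\in L^2(p_\sigma d\mu)$. This is impossible, because $a$ has a pole at $\mu_0$ and $p_\sigma(\mu_0)>0$.

Complex conjugation replaces $(\sigma,\lambda)$ by $(\sigma^*,\bar\lambda)$ and gives the result for $\mu_0<0$.

## 6. The residual and scattering parts

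**Lemma 8.** *Let $\operatorname{Re}\lambda\ge0$, and let $0\ne\Psi\in I'_{\sigma,\lambda}$ be $\Gamma$-invariant. Suppose that $F_{\Psi,v}\in L^2(\Gamma\backslash G)$ for every $v\in I_{\sigma,\lambda}$. Then $\Psi\in D_{\sigma,\lambda}$, and $\lambda$ is real.*

*Proof.* **Step 1: the support.** Suppose that $\operatorname{supp}\Psi$ meets $\Omega$. After conjugating $\Gamma$, we may assume that it does so at $eP$.

Identify sections supported in the open cell $\bar NP/P$ with $C_c^\infty(\bar N,V_\sigma^*)$. Choose such a section $v$, and a function $\varphi\in C_c^\infty(\bar N)$ with support $U$, so that $UP/P\subset\Omega$ and $\Psi(\varphi\int_{\bar N}v)\ne0$. The functions
$$v_t(\bar n)=e^{(\rho-\lambda)t}(\pi_\lambda(a_t)v)(\bar n)=e^{2\rho t}v(a_{-t}\bar na_t)$$
form an approximate identity on $\bar N$ with total mass $\int v$. Hence, as $t\to\infty$,
$$e^{(\rho-\lambda)t}\int_{\bar N}\varphi(\bar n)F_{\Psi,v}(\bar na_t)\,d\bar n=\Psi(\varphi*v_t)\ \longrightarrow\ \Psi\Big(\varphi\int v\Big)\ne0.$$
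Since $\operatorname{Re}\lambda\ge0$, the Cauchy–Schwarz inequality gives
$$\int_0^\infty\!\!\int_U|F_{\Psi,v}(\bar na_t)|^2e^{2\rho t}\,d\bar n\,dt=\infty.$$
The same argument applies to $\pi_\lambda(k)v$ for every $k\in K$ near $1$. Haar measure on $G=\bar NAK$ is $e^{2\rho t}d\bar n\,dt\,dk$. So $F_{\Psi,v}$ is not square integrable on the small set $U\{a_t:t\ge0\}K$, a contradiction.

**Step 2: $\lambda^2$ is real.** All right derivatives of $F_{\Psi,v}$ lie in $L^2$, so it is a smooth vector. The operator $\mathcal C$ is symmetric on smooth vectors, so $\lambda^2\in\mathbb R$.

**Step 3: $\lambda\notin i\mathbb R\setminus\{0\}$.** Suppose otherwise. Let $v$ be $K$-finite, let $kM\in\Omega$, and put $y=e^{-t}$. By Step 1 and Lemma 3,
$$F_{\Psi,v}(ka_t)=y^{\lambda+\rho}u_v(y,k),$$
where $u_v$ is real analytic in $(y,k)$ for all $y\in\mathbb R$. The $u_v$ do not all vanish, since $u_v(1,k)=\Psi(\pi_\lambda(k)v)$.

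Let $d\ge0$ be the least order of vanishing at $y=0$, taken over all such $v$ and $k$. Fix a point $k$ at which it is attained. Let $\ell(v)$ be the coefficient of $y^d$ in $u_v(y,k)$. Then $\ell$ is a nonzero linear functional on the $K$-finite vectors. Differentiating in $t$ gives
$$\ell(H_0v)=-(\lambda+\rho+d)\,\ell(v).$$

Let $X\in\mathfrak g_{-j}$, with $j=1$ or $2$, and let $\theta$ be the Cartan involution. Then $X+\theta X\in\mathfrak k$, and
$$\operatorname{Ad}(a_{-t})(X+\theta X)=y^{-j}X+y^j\theta X.$$
Writing $\partial$ for the right derivative in $k$ along $X+\theta X$, we get
$$u_{Xv}=y^j\,\partial u_v-y^{2j}u_{(\theta X)v}=O(y^{d+1}).$$
Thus $\ell(Xv)=0$ for all $X\in\bar{\mathfrak n}$.

We have $\mathcal C\in H_0^2+2\rho H_0+\mathcal C_M+\bar{\mathfrak n}\,U(\mathfrak g)$, where $\mathcal C_M$ is the Casimir element of the compact group $M$. On $K$-finite vectors, $\mathcal C_M$ is diagonalizable with real eigenvalues. Choose an eigenvector $v$ with $\ell(v)\ne0$, and call its eigenvalue $c$. Evaluating $\ell(\mathcal Cv)$ gives
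$$\lambda^2+z_\sigma=(\lambda+d)^2-\rho^2+c.$$
Taking imaginary parts shows that $d=0$.

It follows that $|F_{\Psi,v}(k_1a_tk_2)|\ge\varepsilon e^{-\rho t}$ for some $\varepsilon>0$, all $k_1$ near $k$, all $k_2$ near $1$, and all large $t$. So $F_{\Psi,v}$ is not square integrable on a small set, again a contradiction. ∎

**End of the proof of Theorem 1.** Let $\operatorname{Re}\lambda>0$ and $0\ne\Psi\in D_{\sigma,\lambda}$. By (B), $F_{\Psi,v}=O(e^{-(\rho+\operatorname{Re}\lambda)r})$ on the support of a cutoff. So $v\mapsto F_{\Psi,v}$ maps $I_{\sigma,\lambda}$ continuously into $L^2(\Gamma\backslash G)$.

By Lemma 8, $\lambda$ is real. Hence $PS(\sigma)\subset\mathcal P_\sigma\cap(0,\infty)$, which is finite. The other assertions were proved in §§4–5. ∎

**Proof of Theorem 2(c).** Consider an irreducible subrepresentation of $L^2(\Gamma\backslash G)$ that is not in the discrete series. By (F2), its space of smooth vectors is a continuous quotient of some $I_{\sigma,\lambda}$. Here $\operatorname{Re}\lambda=0$ in the tempered case and $\operatorname{Re}\lambda>0$ otherwise.

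Evaluation at the identity shows that the quotient map is $v\mapsto F_{\Psi,v}$ for an invariant $\Psi\ne0$. By Lemma 8, $\Psi\in D_{\sigma,\lambda}$. Moreover $\lambda=0$ in the tempered case, and $\lambda\in PS(\sigma)$ otherwise. The contribution of this subrepresentation to $L^2(Y,\tau)$ consists of the sections $P^T_\lambda\Psi$.

Thus $L^2_{\rm res}(\tau)$ and $L^2_{\rm scat}(\tau)$ lie in the images of the two direct sums in (c) under the map $\Psi\otimes T\mapsto P_\lambda^T\Psi$. These sums are finite-dimensional by Theorem 1, since $\tau|_M$ has finitely many constituents. Choosing a linear right inverse on each $\mathcal Z$-eigenspace gives the embeddings. ∎

*Remark.* For $\lambda\in PS(\sigma)$ and $0\ne\Psi\in D_{\sigma,\lambda}$, the image of $v\mapsto F_{\Psi,v}$ is a unitarizable, hence semisimple, quotient of $I_{\sigma,\lambda}$. By (F2) it lies in $L^2_{\rm res}$. So $L^2_{\rm res}(\tau)$ is exactly the span of the corresponding Poisson transforms. In particular, it contains the leading Laurent coefficients of the Eisenstein series at all poles in $\operatorname{Re}\lambda>0$, because the leading coefficient of $\operatorname{ext}_\lambda\phi$ at a pole is invariant and vanishes on $\Omega$.

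## 7. Completeness and the discrete series

Let $R$ and $R_\Gamma$ be the right regular representations on $L^2(G)$ and $L^2(\Gamma\backslash G)$. Fix a cutoff $\chi$ equal to $1$ on a neighbourhood $O$ of some $\xi\in\Omega$. Then $Jf=\chi^{1/2}f$ is an isometry from $L^2(\Gamma\backslash G)$ into $L^2(G)$.

**Lemma 9.** *For every $a\in C^*(G)$, the operator $R(a)J-JR_\Gamma(a)$ is compact.*

*Proof.* By density we may take $a\in C_c(G)$. The operator sends $f$ to
$$g\longmapsto\int_Ga(x)\big[\chi^{1/2}(gx)-\chi^{1/2}(g)\big]f(gx)\,dx.$$
Sequences at bounded distance in $X$ have the same limit points in $\partial X$. So, for $x\in\operatorname{supp}a$, the bracket vanishes unless $gx$ lies in a fixed small set, and it tends uniformly to $0$ as $g\to\infty$.

The part of the operator with $r(g)>n$ therefore has norm tending to $0$. The part with $r(g)\le n$ is Hilbert–Schmidt. ∎

**Proof of Theorem 2(a).** Let $\mathcal N$ be the orthogonal complement of the range of (6) in $L^2_c$. It is $G$-invariant and has no irreducible subrepresentation. We show that $\mathcal N=0$.

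If $R(a)=0$, then $R_\Gamma(a)=J^*JR_\Gamma(a)$ is compact by Lemma 9. A $C^*$-algebra of operators that contains a nonzero compact operator contains a minimal projection of finite rank, and so has an irreducible invariant subspace. Hence $R_\Gamma(a)$ vanishes on $\mathcal N$. This means that $\mathcal N$ is weakly contained in $L^2(G)$.

Decompose $\mathcal N$ as in (F4). Almost every $\mathcal H_x$ is tempered. Each single equivalence class occurs on a null set, because $\mathcal N$ has no irreducible subrepresentation. Discard countably many classes. By (F2) and Proposition 5, for almost every $x$ we then have
$$\mathcal H_x\cong\mathcal H_{\sigma,\mu},\qquad\mu>0,\qquad D_{\sigma,i\mu}=0,$$
where $(\sigma,\mu)$ depends on $x$.

Let $f=E(\phi,v)$, and take $f_n$ as in (3). Since $f\perp\mathcal N$, the projections of the $f_n$ to $\mathcal N$ tend to $0$. Along a subsequence, $(f_n)_x\to0$ for almost every $x$. By (F4) and (3), for almost every $x$,
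$$\big(E(\phi,v),F_{\Psi_x,v'}\big)_\Gamma=0\qquad\text{for all }v'\in\mathcal H_x^\infty.$$

Apply this to countably many packets, chosen as follows. For each $\sigma$, fix $v\ne0$ and take $\phi_\mu=m(\mu)\,\omega^{-i\mu/2\rho}\phi_0$. Let $\phi_0$ run through a countable dense set of smooth sections over $B$, and let $m$ run through countably many bump functions with no common zero in $(0,\infty)$.

Formula (4) now gives $\Psi_x|_\Omega=0$ for almost every $x$. So $\Psi_x\in D_{\sigma,i\mu}=0$. But $\Psi_x\ne0$ almost everywhere by (F4). Hence $\mathcal N=0$.

Thus (6) is unitary onto $L^2_c$. Tensoring with $V_\tau$ and taking $K$-invariants gives (a), with the Hilbert–Schmidt norm on $\operatorname{Hom}_M(V_\sigma,V_\tau)$. ∎

**Proof of Theorem 2(b).** Put $V_{\pi,\Gamma}=\operatorname{Hom}_G(V_\pi^*,L^2(\Gamma\backslash G))$. Evaluation of smooth vectors at the identity embeds this space in the $\Gamma$-invariant distribution vectors of $V_\pi$. The formula in (b) is then the isotypic decomposition. It remains to show that every discrete series representation $\pi$ has infinite multiplicity.

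Take $e$ as in (F3), and lift it to $a\in C^*(G)$. Multiplying $a$ on the left by a $K$-isotypic projector, we may assume that the range of $R_\Gamma(a)$ lies in one $K$-isotypic component. By (c), $R_\Gamma(a)$ has finite rank on $L^2_{\rm res}$. By (F3) and the unitarity of (6), it vanishes on $L^2_c$ and on every tempered irreducible summand other than $\pi$.

Suppose that $\pi$ has finite multiplicity. Then $R_\Gamma(a)$ has finite rank. By Lemma 9, $R(e)J$ is compact, and so is its adjoint $J^*R(e)$.

Choose a unit vector $h\in L^2(G)$ with $R(e)h=h$. Put $h_n=g_n\cdot h$, where $g_no\to\xi$. Then $R(e)h_n=h_n$ and $h_n\to0$ weakly. By compactness, $J^*h_n\to0$.

On the other hand, $\|h_n-1_Oh_n\|\to0$, and $1_Oh_n=J\,\Sigma(1_Oh_n)$ lies in the range of the isometry $J$. So $\|J^*h_n\|\to1$, a contradiction. ∎

**Proof of Theorem 2(d).** By (a), $L^2_c(\tau)$ contains no eigenvectors. By (F2), the sum in (b) is finite and its characters are integral. The remaining eigencharacters are described by (c) and Theorem 1. ∎
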